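\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\title[Uniform bounds for polynomial-factorial equations]{Uniform bounds for counting solutions to polynomial-factorial equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D45, 11J97}
\keywords{polynomial-factorial equation, uniformity, determinant method, Vojta's inequality}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $P$ be an integer polynomial of degree $r\geq 2$. We show that $n!=P(x)$ is solvable for only $O_\epsilon(r^{5/2}N^{1/2+\epsilon})$ integers $n\leq N$, with an implied constant independent of $P$. This answers a question of Bui, Pratt and Zaharescu, whose bound was $O_P(N^{33/34})$. The proof is unconditional, and combines a Vandermonde determinant with exponential sums. From Vojta's inequality over $\Q$ we deduce the stronger bound $O_r(\log N)$, and a bound for the total number of solutions which depends only on $r$ and, doubly logarithmically, on the content of $P$.
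\end{abstract}

\maketitle

\section{Introduction}

The question of when $n!+1$ is a square goes back to Brocard \cite{Bro} in 1876 and Ramanujan \cite{Ram} in 1913. It was settled in 2026, when Tariolle \cite{Tar} and Berish \cite{Ber} independently gave machine-checked proofs that this happens only for $n=4,5,7$. Our subject is the general equation
\begin{align}\label{eq:main}
s\cdot n! = P(x),
\end{align}
where $P\in\Z[x]$ has degree $r\geq 2$ and $s$ is a nonzero integer. By a \emph{solution} we mean a positive integer $n$ for which \eqref{eq:main} holds with some $x\in\Z$.

For a fixed equation, Berend and Osgood \cite{BO} proved that the solutions have density zero. Bui, Pratt and Zaharescu \cite[Theorem 1.1]{BPZ} proved that at most $C(P,s)N^{33/34}$ of them lie in $[N,2N)$. Finiteness for various classes of polynomials was obtained by Berend and Harmse \cite{BH}; see also Ma \cite{Ma}. Luca \cite{Luca}, extending work of Overholt \cite{Over}, showed that the $abc$ conjecture gives finiteness for every $P$. A proof of that conjecture, with a formal verification, has now been released by OpenAI \cite{OAI}, so each individual equation \eqref{eq:main} has finitely many solutions.

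This leaves the dependence on $P$. Write $H(P)$ for the largest absolute value of a coefficient. If $P$ has at least two distinct roots, Luca's argument gives $\log n!\ll_r\log (2|s|H(P))$ for every solution. This says nothing about the range $n\leq N$ once $H(P)$ is as large as $N!$, and no bound on the size of solutions can be uniform, since every $n$ is a solution for some $P$. Bui, Pratt and Zaharescu asked for an estimate $CN^{1-\delta}$ in which $C$ depends only on the degree \cite[Section 8, (2)]{BPZ}. They also conjectured that the total number of solutions to $n!=P(x)$ is bounded in terms of the degree \cite[Section 8, (3)]{BPZ}. We know of no earlier bound, even $o(N)$, which holds uniformly over all polynomials of a given degree. Our first result answers their question, with any $\delta<\frac12$.

\begin{theorem}[Uniform power saving]\label{thm:main}
For each $\epsilon>0$ there is an effectively computable constant $C(\epsilon)$ with the following property. For every $P\in\Z[x]$ of degree $r\geq 2$, every nonzero integer $s$ and every positive integer $N$,
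\begin{align*}
\#\{1\leq n\leq N : s\cdot n!\in P(\Z)\}\leq C(\epsilon)\, r^{5/2}N^{\epsilon}(N+\log|s|)^{1/2}.
\end{align*}
\end{theorem}

The proof does not use the $abc$ theorem. Combining the two results, we obtain essentially the square root of the count which follows from Luca's bound.

\begin{corollary}[Total number of solutions]\label{cor:total}
For every $\epsilon>0$, equation \eqref{eq:main} has $\ll_{r,\epsilon}(\log (2|s|H(P)))^{1/2+\epsilon}$ solutions in all.
\end{corollary}

We can go much further with the following inequality, in which $K_Y$ is a canonical divisor and $h_D$ is a logarithmic Weil height attached to $D$.

\begin{hypothesis}[Vojta's inequality over $\Q$]\label{hyp:V}
Let $Y$ be a smooth, projective, geometrically irreducible variety over $\Q$, let $A$ be an ample divisor on $Y$, and let $\epsilon>0$. Then $h_{K_Y}(y)\leq \epsilon h_A(y)+O(1)$ for all $y\in Y(\Q)$ outside a proper Zariski-closed subset of $Y$.
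\end{hypothesis}

\begin{theorem}[Uniform logarithmic bound]\label{thm:log}
Assume Hypothesis \ref{hyp:V}. Let $P\in\Z[x]$ have degree $r\geq2$, let $c(P)$ be the greatest common divisor of its coefficients, and let $s$ be a nonzero integer.
\begin{enumerate}
\item For $N\geq 2$ we have $\#\{1\leq n\leq N: s\cdot n!\in P(\Q)\}\ll_r\log N$.
\item Equation \eqref{eq:main} has $\ll_r\log\log(16|s|c(P))$ solutions in all.
\end{enumerate}
\end{theorem}

\begin{remark}
Hypothesis \ref{hyp:V} is the case of \cite[Conjecture 3.4.3]{Voj} with ground field $\Q$ and no boundary divisor. An explicit, truncated form of Vojta's inequality over $\Q$ has recently been quoted as a theorem in \cite[Theorem 3.2]{Ten}. We have not checked the source cited there, and so we keep the inequality as a stated hypothesis. It plays no part in Theorem \ref{thm:main} or Corollary \ref{cor:total}.
\end{remark}

\begin{remark}
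Theorem \ref{thm:log} falls short of the conjecture of Bui, Pratt and Zaharescu by the double logarithm of the content, which we are unable to remove. Part (1) comes from a bound for arbitrary divisibility chains, and in that generality the bound is best possible (Remark \ref{rem:sharp}).
\end{remark}

Let us describe the proof of Theorem \ref{thm:main}. To each prime $p$ we attach a threshold $\tau_p$, determined by the $p$-adic diameter of the set of roots of $P$. If $v_p(P(x))<\tau_p$, then all the roots are equally far from $x$, and this fixes $v_p(n!)$ modulo $r$. We show by exponential sums that very few $n\leq N$ satisfy such a congruence for all primes $p$ of size about $N^\epsilon$. The residues of $v_p(n!)$ were used for fixed polynomials in \cite{BH}, and were studied through Fourier expansions and derivative tests in \cite{Ma}.

If instead $v_p(P(x))$ is well above $\tau_p$ for one of these primes, then $x$ is $p$-adically close to a root. Many solutions close to the same root would make a certain nonzero integer determinant divisible by a power of $p$ larger than itself. Vandermonde arguments for polynomial congruences go back to Konyagin and Steger \cite{KS}, and the basis $x^jP(x)^k$ from which we form the determinant is that of Coppersmith \cite{Cop}. The coefficients of $P$ enter the final inequality only through $\tau_p$. The argument therefore works at distance more than about $N^{1/2}$ from the place where the threshold is crossed, wherever that place may be.

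For Theorem \ref{thm:log} we show that every nontrivial family of polynomials of degree $r$, taking $2r^3$ prescribed values at marked points, is of general type. Hypothesis \ref{hyp:V} then bounds the height of a normalized polynomial linearly in terms of the height of $2r^3$ of its values. This use of Vojta's inequality follows Ih's treatment of families of curves \cite{Ih}. The height bound forces the solutions to thin out geometrically around a single centre.

After fixing notation in Section \ref{sec:notation}, we reduce the theorems to three propositions in Section \ref{sec:reduction}. Sections \ref{sec:det} and \ref{sec:exp} prove the two needed for Theorem \ref{thm:main}. Section \ref{sec:geom} contains the geometry behind the third, which is proved in Section \ref{sec:height}. Section \ref{sec:future} discusses what remains open.

\section{Notation}\label{sec:notation}

The symbols $\ll$, $\gg$, $\asymp$ and $O$ have their usual meanings. Implied constants are absolute unless a dependence is shown by a subscript or declared in the text. We put $e(y)=e^{2\pi i y}$. The letter $p$ denotes a prime, and $v_p$ is the valuation on $\overline{\Q}_p$ with $v_p(p)=1$.

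The absolute logarithmic Weil height is denoted by $h$. For $Q=\sum_{i=0}^r a_ix^i\in\Q[x]$ we set $h(Q)=h(1:a_0:\cdots:a_r)$. For a nonzero rational number $u$, we write $\rad(u)$ for the product of the primes $p$ with $v_p(u)\neq0$.

A \emph{critical value} of a polynomial $Q$ is its value at a root of $Q'$. In characteristic zero, a polynomial of degree $r$ with at least two distinct roots has a nonzero critical value, because its roots account for at most $r-2$ of the $r-1$ roots of its derivative.

\section{Reduction to Propositions \ref{prop:above}, \ref{prop:below} and \ref{prop:height}}\label{sec:reduction}

Let $P\in\Z[x]$ have degree $r\geq2$. Given a prime $p$, write $P(x)=a\prod_{j=1}^r(x-\alpha_j)$ with $\alpha_j\in\overline{\Q}_p$, and define
\begin{align}\label{eq:tau}
\sigma_p:=\min_{i,j}v_p(\alpha_i-\alpha_j),\qquad \tau_p:=v_p(a)+r\sigma_p.
\end{align}
Both are $+\infty$ if all the roots coincide.

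\begin{lemma}[Valuations below the threshold]\label{lem:below}
If $p\nmid r$, $x\in\Z$ and $v_p(P(x))<\tau_p$, then $v_p(P(x))\equiv v_p(a)\pmod r$.
\end{lemma}
\begin{proof}
The mean $c=\frac1r\sum_j\alpha_j$ is rational, and $v_p(c-\alpha_j)\geq\sigma_p$ for all $j$ because $p\nmid r$. If $v_p(x-c)\geq\sigma_p$ then $v_p(x-\alpha_j)\geq\sigma_p$ for all $j$, which gives $v_p(P(x))\geq\tau_p$. So $v_p(x-c)<\sigma_p$, and every $v_p(x-\alpha_j)$ equals the integer $v_p(x-c)$.
\end{proof}

The next two propositions count solutions on the two sides of the threshold.

\begin{proposition}[Few solutions above a threshold]\label{prop:above}
Let $N\geq3$ and put $\mathcal{H}=\log(2|s|N^N)$. Suppose that a prime $p$ and a positive integer $m$ satisfy $v_p(s\cdot m!)\geq\tau_p$. Then the number of solutions of \eqref{eq:main} with $m\leq n\leq N$ is $\ll r^{5/2}p\,(\mathcal{H}\log N)^{1/2}$.
\end{proposition}

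\begin{proposition}[Few factorials with prescribed valuations]\label{prop:below}
Let $J$ be a positive integer, let $N$ be sufficiently large in terms of $J$, and let $2\leq r\leq N$. Put $X=N^{1/J}$, and let $\mathcal{P}$ be the set of primes in $(X,2X]$ which do not divide $r$. Let $\mathcal{S}\subset\{1,\ldots,N\}$, and suppose that for each $p\in\mathcal{P}$ the residue of $v_p(n!)$ modulo $r$ is the same for all $n\in\mathcal{S}$. Then $|\mathcal{S}|\ll_J rX^2$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:above} and \ref{prop:below}]
Fix an integer $J\geq\max(4,2/\epsilon)$. We may suppose that $N$ is large in terms of $J$ and that $r\leq N$, as otherwise the trivial bound suffices. Take $X$ and $\mathcal{P}$ as in Proposition \ref{prop:below}. Let $m$ be the least integer in $[1,N]$ such that $v_p(s\cdot m!)\geq\tau_p$ for some $p\in\mathcal{P}$, and put $m=N+1$ if there is none.

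By Lemma \ref{lem:below}, a solution $n<m$ satisfies $v_p(n!)\equiv v_p(a)-v_p(s)\pmod r$ for every $p\in\mathcal{P}$. By Proposition \ref{prop:below} there are $\ll_J rX^2\leq rN^{1/2}$ such solutions. By Proposition \ref{prop:above}, the number of solutions with $m\leq n\leq N$ is
\begin{align*}
\ll r^{5/2}X(\log N)(N+\log|s|)^{1/2}\ll_\epsilon r^{5/2}N^\epsilon(N+\log|s|)^{1/2}.
\end{align*}
All constants in the proofs of the two propositions are effective.
\end{proof}

For the remaining results we first dispose of polynomials with a single root.

\begin{lemma}[Pure powers]\label{lem:pure}
If $P$ has only one distinct root, then $s\cdot n!\in P(\Q)$ for at most two positive integers $n$.
\end{lemma}
\begin{proof}
The root is rational, so for two such integers $m<n$ the product $(m+1)\cdots n$ is an $r$th power. Erd\H{o}s and Selfridge \cite{ES} proved that a product of two or more consecutive positive integers is never a perfect power. Hence $n=m+1$.
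\end{proof}

The $abc$ theorem \cite{OAI} states that coprime positive integers with $a+b=c$ satisfy $c\ll_\epsilon\rad(abc)^{1+\epsilon}$ for every $\epsilon>0$. We use it only in the next lemma, which is Luca's argument \cite{Luca} adapted to rational points and a varying polynomial.

\begin{lemma}[Values with small radical]\label{lem:abc}
Let $Q\in\Q[x]$ have degree $r$ and at least two distinct roots. Then every nonzero $u\in Q(\Q)$ satisfies $h(u)\ll_r 1+h(Q)+\log\rad(u)$.
\end{lemma}
\begin{proof}
Implied constants depend on $r$. Let $q$ be the least common denominator of the coefficients of $Q$, and write $qQ=\sum a_ix^i$. With $y=ra_rx+a_{r-1}$ and $b=qr^ra_r^{r-1}$ we have $bQ(x)=y^r+R(y)$, where $R\in\Z[y]$ is nonzero and has degree at most $r-2$. Choose $\Theta\geq2$ exceeding both $|b|$ and the sum of the absolute values of the coefficients of $R$, with $\log\Theta\ll1+h(Q)$.

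Let $u=Q(x)$, and write $y=A/B$ in lowest terms with $B\geq1$. Put $M=\max(|A|,B)$ and $G=B^{r-2}R(A/B)\in\Z$. Then $|G|\leq\Theta M^{r-2}$, and
\begin{align*}
bu=\frac{A^r+B^2G}{B^r}
\end{align*}
is a fraction in lowest terms. Thus $h(u)\ll\log(\Theta M)$, and it suffices to bound $M$. If $AG=0$ then $M\leq\Theta$, by the rational root test. Otherwise let $g=\gcd(A^r,B^2G)$, which divides $G$. The product of the coprime integers $A^r/g$, $B^2G/g$ and their sum has radical at most $|AG|g^{-1}\Theta\rad(u)$. The $abc$ theorem therefore gives
\begin{align*}
\Theta^{-1}M|AG|\leq\max(|A|^r,B^2|G|)\ll\big(|AG|\,\Theta\rad(u)\big)^{1+1/r}.
\end{align*}
Since $|AG|\leq\Theta M^{r-1}$, we obtain $M^{1/r}\ll\Theta^3\rad(u)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:total}]
By Lemma \ref{lem:pure} we may assume that $P$ has two distinct roots. Apply Lemma \ref{lem:abc} to $P/s$. Since $\rad(n!)\leq4^n$, every solution has $\log n!\ll_r n+\log(2|s|H(P))$, and hence $n\ll_r\log(2|s|H(P))$. Now apply Theorem \ref{thm:main}.
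\end{proof}

Theorem \ref{thm:log} rests on the following proposition. Note that its bound does not involve the heights of the points $x_i$.

\begin{proposition}[Values control the height]\label{prop:height}
Assume Hypothesis \ref{hyp:V}. Let $Q\in\Q[x]$ have degree $r\geq2$, and put $\ell=2r^3$. Let $x_1,\ldots,x_\ell\in\Q$ be such that the values $u_i=Q(x_i)$ are distinct, and suppose that $x_1=0$, $x_2=1$ and $u_1=1$. Then
\begin{align*}
h(Q)\ll_r 1+h(u_1:\cdots:u_\ell).
\end{align*}
\end{proposition}

\begin{lemma}[Divisibility chains]\label{lem:chain}
Assume Hypothesis \ref{hyp:V}. Let $P\in\Q[x]$ have degree $r$ and at least two distinct roots. Let $R\geq2r^3$ and $x_1,\ldots,x_R\in\Q$. Suppose that the values $u_i=P(x_i)$ are positive and that each $u_{i+1}/u_i$ is an integer greater than one. Then there are an index $j<R$ and a real number $w\geq\log2$ such that
\begin{align*}
R\ll_r\log\Big(2+\frac{\log(u_R/u_1)}{w}\Big),
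\end{align*}
and such that $Q_j(x):=P(x_j+(x_{j+1}-x_j)x)/u_j$ satisfies $h(Q_j)\ll_r w$.
\end{lemma}
\begin{proof}[Proof assuming Proposition \ref{prop:height}]
Let $\ell=2r^3$, and let $\mathcal{I}$ be the set of the $\lfloor R/\ell\rfloor$ indices $i\leq R-\ell+1$ with $i\equiv1\pmod\ell$. For $i\in\mathcal{I}$ put
\begin{align*}
w_i=\log(u_{i+\ell-1}/u_i)=h(u_i:\cdots:u_{i+\ell-1})\geq\log2.
\end{align*}
Proposition \ref{prop:height} gives $h(Q_i)\ll_r w_i$. Choose $j\in\mathcal{I}$ with $w_j$ minimal, and put $w=w_j$.

Let $\beta$ be a nonzero critical value of $P$. Then $\beta/u_i$ is a critical value of $Q_i$, so $h(\beta/u_i)\ll_r1+h(Q_i)\ll_r w_i$. Hence, for some $C=C(r)$,
\begin{align*}
|\log(u_i/u_j)|=h(u_i/u_j)\leq h(\beta/u_i)+h(\beta/u_j)\leq Cw_i.
\end{align*}
On the other hand, $\log u_{i'}-\log u_i\geq w_i$ whenever $i<i'$ lie in $\mathcal{I}$. So, for any $L>0$, the numbers $\log u_i$ with $i\in\mathcal{I}$ and $L\leq|\log(u_i/u_j)|<2L$ are at least $L/C$ apart, and there are at most $4C+1$ of them. Every $i\in\mathcal{I}$ other than $j$ satisfies $w\leq|\log(u_i/u_j)|\leq\log(u_R/u_1)$. Summing over $L=w,2w,4w,\ldots$ proves the lemma.
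\end{proof}

\begin{remark}\label{rem:sharp}
In particular $R\ll_r\log\log(16u_R/u_1)$. This is sharp for every $P\in\Z[x]$ with positive leading coefficient. Indeed, take a large integer $x_1$ and put $x_{i+1}=x_i+P(x_i)$. Then $P(x_i)\mid P(x_{i+1})$ and $\log P(x_R)\ll_{P,x_1}r^R$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:log} assuming Proposition \ref{prop:height}]
Implied constants depend on $r$. By Lemma \ref{lem:pure} we may assume that $P$ has two distinct roots. Let $n_1<\cdots<n_R$ be positive integers with $s\cdot n_i!=P(x_i)$ and $x_i\in\Q$. We may assume $R\geq2r^3$, and we apply Lemma \ref{lem:chain} to $P/s$, with $u_i=n_i!$. If $n_R\leq N$ this gives $R\ll\log N$, which is (1).

For (2) the $x_i$ are integers. With $j$ and $w$ from the lemma, put $m=n_j$ and $d=x_{j+1}-x_j$. Then
\begin{align*}
Q(x)=\frac{P(x_j+dx)}{s\cdot m!}
\end{align*}
has $h(Q)\ll w$. For each solution $n$ we have $n!/m!\in Q(\Q)$, so Lemma \ref{lem:abc} gives $|\log(n!/m!)|\ll w+\max(m,n)$. If $n\geq2m$ then $\log(n!/m!)\geq\frac n2\log\frac n2$, so either $n\ll1$ or the term $n$ can be absorbed into the left side. In all cases
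\begin{align}\label{eq:spread}
|\log(n!/m!)|\ll w+m.
\end{align}

To bound $m$, let $q$ be the product of the least common denominator of the coefficients of $Q$ and the numerator of its leading coefficient, so that $\log|q|\ll w$. Consider a prime $p\in(m/2,m]$ with $p\nmid sq$. The leading coefficient $ad^r/(s\cdot m!)$ of $Q$ is a $p$-adic unit, so $v_p(a)+rv_p(d)=1$. As $r\geq2$, this forces $p\nmid d$. Then every coefficient of $P(x)=s\cdot m!\,Q((x-x_j)/d)$ is divisible by $p$. Thus all primes in $(m/2,m]$ divide $sq\,c(P)$, and Chebyshev's estimates give $m\ll w+\log(|s|c(P))$.

With \eqref{eq:spread} this yields $\log(u_R/u_1)\ll w+\log(|s|c(P))$. The bound for $R$ in Lemma \ref{lem:chain} now gives (2).
\end{proof}

\section{A Vandermonde determinant, and the proof of Proposition \ref{prop:above}}\label{sec:det}

We keep the notation of \eqref{eq:tau}. The first lemma shows that a highly divisible value of $P$ can only be taken near a root.

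\begin{lemma}[Approaching a root]\label{lem:root}
Suppose that $\sigma_p<\infty$, $x\in\Z$ and $P(x)\neq0$. Then some root $\alpha$ of $P$ satisfies
\begin{align*}
v_p(x-\alpha)\geq\frac{v_p(P(x))-v_p(a)-\sigma_p}{r-1}.
\end{align*}
\end{lemma}
\begin{proof}
Choose $i,j$ with $v_p(\alpha_i-\alpha_j)=\sigma_p$. One of $v_p(x-\alpha_i)$ and $v_p(x-\alpha_j)$ is at most $\sigma_p$. The other $r-1$ terms of $\sum_k v_p(x-\alpha_k)$ therefore add up to at least $v_p(P(x))-v_p(a)-\sigma_p$.
\end{proof}

The second lemma limits the number of points which can be $p$-adically close to one another.

\begin{lemma}[Determinant inequality]\label{lem:det}
Let $D\geq2$ be an integer and $K=rD$. Let $x_1,\ldots,x_K$ be integers whose values $u_i=P(x_i)$ are distinct and nonzero. Suppose that $u_1\mid u_i$, $|u_i/u_1|\leq e^w$ and $2|u_i|\leq e^{\mathcal{H}}$ for all $i$. Put
\begin{align*}
\delta=\min_{i\neq j}v_p(x_i-x_j),\qquad\lambda=r\delta+v_p(a)-v_p(u_1).
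\end{align*}
Then
\begin{align*}
(D-1)(\lambda\log p-w)\leq\log K+(r-1)\mathcal{H}.
\end{align*}
\end{lemma}
\begin{proof}
Let $W$ be the determinant of the $K\times K$ integer matrix with entries
\begin{align*}
(x_i-x_1)^j(u_i/u_1)^k,
\end{align*}
where rows are indexed by $i$ and columns by the pairs $(j,k)$ with $0\leq j<r$ and $0\leq k<D$. The polynomial $(x-x_1)^j(P(x)/u_1)^k$ has degree $j+rk$ and leading coefficient $(a/u_1)^k$, and these degrees run through $0,1,\ldots,K-1$. Column operations therefore give
\begin{align*}
W=\pm\Big(\frac{a}{u_1}\Big)^{t}\prod_{i<i'}(x_{i'}-x_i),\qquad t=r\binom D2=\frac{K(D-1)}2.
\end{align*}
In particular $W$ is a nonzero integer. Since $\delta\geq0$ and $\binom K2\geq\frac{K(K-r)}2=rt$, we have $v_p(W)\geq t\lambda$.

For $i>1$ the integer $x_i-x_1$ divides $u_i-u_1\neq0$, so $|x_i-x_1|\leq e^{\mathcal{H}}$. Hadamard's inequality, applied to the columns, gives
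\begin{align*}
t\lambda\log p\leq\log|W|\leq\frac K2\log K+\frac{K(r-1)}2\mathcal{H}+tw.
\end{align*}
Divide by $K/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:above}]
The hypothesis implies that $\sigma_p<\infty$. Put
\begin{align*}
L_0=r^{5/2}p\,(\mathcal{H}\log N)^{1/2},
\end{align*}
and let $L_0\leq L\leq N$. We claim that $[m+L,m+2L)$ contains $\ll L_0^2/L$ solutions $n\leq N$. The proposition follows on summing over $L=L_0,2L_0,4L_0,\ldots$ and counting the integers in $[m,m+L_0)$ trivially.

Since $L\geq p$, every $n\geq m+L$ satisfies
\begin{align}\label{eq:depth}
v_p(s\cdot n!)-\tau_p\geq v_p(n!/m!)\geq\Big\lfloor\frac Lp\Big\rfloor\geq\frac L{2p}.
\end{align}
Cover $[m+L,m+2L)$ by $O(rp\log N)$ intervals of length $L/(8rp\log N)$. For each solution choose an integer $x$ as in \eqref{eq:main} and a root $\alpha$ as in Lemma \ref{lem:root}. Sorting by interval and by root, we divide the solutions into $O(r^2p\log N)$ classes.

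Suppose that a class has $K'$ elements, and put $D=\lfloor K'/r\rfloor$. If $D\geq2$, take $K=rD$ of its elements $n_1<\cdots<n_K$, and let $u_i=s\cdot n_i!=P(x_i)$. As $u_i/u_1\leq N^{n_i-n_1}$, Lemma \ref{lem:det} applies with $w=L/(8rp)$. All the $x_i$ were assigned the same root, and $v_p(u_i)\geq v_p(u_1)$, so
\begin{align*}
\delta\geq\frac{v_p(u_1)-v_p(a)-\sigma_p}{r-1}.
\end{align*}
Together with \eqref{eq:depth}, this gives
\begin{align*}
\lambda=r\delta+v_p(a)-v_p(u_1)\geq\frac{v_p(u_1)-\tau_p}{r-1}\geq\frac L{2rp}.
\end{align*}
Since $\frac12\log2-\frac18>\frac15$, we have $\lambda\log p-w\geq L/(5rp)$. Also $\log K\leq\log N\leq\mathcal{H}$, so Lemma \ref{lem:det} yields $D-1\leq5r^2p\mathcal{H}/L$.

As $\mathcal{H}\geq N\geq L$, it follows that $K'\ll r^3p\mathcal{H}/L$, whether or not $D\geq2$. Multiplying by the number of classes, we get $\ll r^5p^2\mathcal{H}(\log N)/L=L_0^2/L$ solutions, as claimed.
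\end{proof}

\section{Exponential sums, and the proof of Proposition \ref{prop:below}}\label{sec:exp}

In this section implied constants may depend on $J$. We use van der Corput's derivative test \cite[Theorems 5.9, 5.11 and 5.13]{Tit}. It states that if $k\geq2$, $q=2^{k-1}$, and $g$ is a smooth real function with $0<\Lambda\leq|g^{(k)}|\leq\kappa\Lambda$ on an interval $I$ of length $Y\geq1$, then
\begin{align}\label{eq:vdc}
\sum_{x\in I\cap\Z}e(g(x))\ll_k\kappa^{2/q}Y\Lambda^{1/(2q-2)}+Y^{1-2/q}\Lambda^{-1/(2q-2)}.
\end{align}

\begin{lemma}[Reciprocal phases]\label{lem:exp}
There is $\eta=\eta(J)>0$ with the following property. Let $X\geq2$, let $g(x)=\sum_{j=1}^Jc_jx^{-j}$ have real coefficients, and suppose that $T=\max_j|c_j|X^{-j}$ lies in $[X^{1/2},X^{J+1}]$. Then
\begin{align*}
\sum_{X<x\leq2X}e(g(x))\ll X^{1-\eta}.
\end{align*}
\end{lemma}
\begin{proof}
Let $k$ be the integer with $X^{-3/2}\leq TX^{-k}<X^{-1/2}$. Then $2\leq k\leq J+2$. Put $q=2^{k-1}$ and $d=2J+2$. We have
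\begin{align*}
g^{(k)}(x)=TX^{-k}\phi(X/x),
\end{align*}
where $\phi$ is a polynomial of degree at most $d$ whose largest coefficient has absolute value $\asymp1$. Writing $\phi(y)=c\prod_i(y-z_i)$, we thus have $|c|\prod_i\max(1,|z_i|)\gg1$.

Let $0<\mu<1$. If $y\in[\frac12,1]$ is at distance at least $\mu$ from the real part of every $z_i$, then $|y-z_i|\geq\frac\mu2\max(1,|z_i|)$ for each $i$, and so $\mu^d\ll|\phi(y)|\ll1$. After discarding $O(\mu X+1)$ integers $x$, we are therefore left with $O(1)$ intervals on which \eqref{eq:vdc} applies with $\Lambda\asymp\mu^dTX^{-k}$ and $\kappa\asymp\mu^{-d}$. Each contributes
\begin{align*}
\ll\mu^{-d}\big(X^{1-1/(4q-4)}+X^{1-2/q+3/(4q-4)}\big)\ll\mu^{-d}X^{1-1/(4q)},
\end{align*}
where we used $4q-4\geq2q$. Taking $\mu=X^{-1/(4q(d+1))}$, the whole sum is $\ll\mu X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:below}]
At most $J$ primes larger than $X$ divide $r$, so $|\mathcal{P}|\gg X/\log N$. For $p\in\mathcal{P}$ and $n\leq N$ we have $v_p(n!)=\sum_{j=1}^J\lfloor n/p^j\rfloor$.

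For a positive integer $q$, the function $n\mapsto e(\lfloor n/q\rfloor/r)$ has period $rq$. Its Fourier expansion is $\sum_{-rq/2<b\leq rq/2}c_q(b)e(bn/(rq))$, where
\begin{align*}
c_q(b)=\frac1{rq}\sum_{t=0}^{r-1}e\Big(\frac{t(1-b)}r\Big)\sum_{y=0}^{q-1}e\Big(-\frac{by}{rq}\Big).
\end{align*}
This vanishes unless $b\equiv1\pmod r$. In that case $b\neq0$, and
\begin{align*}
|c_q(b)|=\frac{\sin(\pi/r)}{q\,|\sin(\pi b/(rq))|}\leq\frac2{|b|}.
\end{align*}

Put $S(\theta)=\sum_{n\in\mathcal{S}}e(n\theta)$ and $f_{\mathbf{b}}(x)=\frac1r\sum_{j=1}^Jb_jx^{-j}$. Multiplying the expansions for $q=p,\ldots,p^J$, we find that for each $p\in\mathcal{P}$,
\begin{align*}
|\mathcal{S}|=\Big|\sum_{n\in\mathcal{S}}e\Big(\frac{v_p(n!)}r\Big)\Big|\leq\sum_{\mathbf{b}}\frac{2^J}{|b_1\cdots b_J|}\,|S(f_{\mathbf{b}}(p))|.
\end{align*}
Here $\mathbf{b}$ runs over the integer vectors with $0<|b_j|\leq r(2X)^j$, a range independent of $p$. The weights sum to $O((\log N)^J)$. Summing over $p$, we find one vector $\mathbf{b}$ for which $f=f_{\mathbf{b}}$ satisfies
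\begin{align*}
\sum_{p\in\mathcal{P}}|S(f(p))|\gg|\mathcal{S}||\mathcal{P}|(\log N)^{-J}.
\end{align*}
We apply the Cauchy--Schwarz inequality, and then extend the sum from primes to all integers by positivity. This gives
\begin{align}\label{eq:CS}
\frac{|\mathcal{S}|^2X}{(\log N)^{2J+1}}\ll\sum_{X<x\leq2X}|S(f(x))|^2=\sum_{n,n'\in\mathcal{S}}\ \sum_{X<x\leq2X}e\big((n-n')f(x)\big).
\end{align}

The pairs with $|n-n'|<rX^{3/2}$ contribute $O(|\mathcal{S}|rX^{5/2})$. For any other pair, the number $T=r^{-1}|n-n'|\max_j|b_j|X^{-j}$ is at least $X^{1/2}$, because $b_1\neq0$. It is at most $2^JN\leq X^{J+1}$. By Lemma \ref{lem:exp} these pairs contribute $O(|\mathcal{S}|^2X^{1-\eta})$, which can be absorbed into the left side of \eqref{eq:CS} when $N$ is large. Hence $|\mathcal{S}|\ll rX^{3/2}(\log N)^{2J+1}\ll rX^2$.
\end{proof}

Theorem \ref{thm:main} and Corollary \ref{cor:total} are now proved.

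\section{Families of polynomials with prescribed values}\label{sec:geom}

The aim of this section is the following unconditional statement.

\begin{proposition}[General type]\label{prop:geom}
Let $r\geq2$ and $\ell=2r^3$. Let $Y$ be a smooth irreducible projective variety of dimension $d\geq1$ over an algebraically closed field $k$ of characteristic zero. Suppose that its function field is $F=k(x_1,\ldots,x_\ell)$, where $x_1=0$ and $x_2=1$. Suppose also that there is $P=\sum_{l=0}^ra_lx^l\in F[x]$, of degree $r$, whose values $u_i=P(x_i)$ are distinct elements of $k$. Then $K_Y$ is big.
\end{proposition}

We keep these hypotheses throughout the section. Let $\gamma_1,\ldots,\gamma_{r-1}\in\overline F$ be the roots of $P'$, with multiplicity, and put $\beta_j=P(\gamma_j)$. We will construct pluricanonical forms from the $d\beta_j$, which vanish where a marked point $x_i$ meets a critical point.

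For a prime divisor $E$ on $Y$, we write $v$ for an arbitrary extension of $\ord_E$ to $\overline F$. Its value group is $\Q$ and its residue field has characteristic zero. The words \emph{integral} and \emph{unit} refer to $v$. By Gauss's lemma, the least valuation of a coefficient of $c\prod_j(z-z_j)$ is $v(c)+\sum_j\min(0,v(z_j))$. In particular,
\begin{align*}
B_E:=\sum_{j=1}^{r-1}\max(0,-v(\beta_j))
\end{align*}
is the largest order of a pole along $E$ of a coefficient of $\prod_j(T-\beta_j)\in F[T]$. It is thus a nonnegative integer, independent of the choice of $v$. Put $B=\sum_EB_EE$.

\begin{lemma}[The critical values move]\label{lem:move}
The field $k(\beta_1,\ldots,\beta_{r-1})$ has transcendence degree $d$ over $k$, and $B$ is big.
\end{lemma}
\begin{proof}
Let $\partial$ be a $k$-derivation of $\overline F$ which kills every $\beta_j$. For the first claim it suffices to show that $\partial=0$. Let $P^\partial$ be the result of applying $\partial$ to the coefficients of $P$, and put $\varphi=P^\partial/P'\in\overline F(x)$. Suppose that $z\in\overline F$ satisfies $\partial(P(z))=0$, and write $P(x)=P(z)+(x-z)^eR(x)$ with $R(z)\neq0$. Then
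\begin{align*}
\varphi=\frac{-e(\partial z)R+(x-z)R^\partial}{eR+(x-z)R'},
\end{align*}
so $\varphi$ is regular at $z$ and $\varphi(z)=-\partial z$. Taking $z=\gamma_j$ shows that $\varphi$ is a polynomial, necessarily of degree at most one. Taking $z=0,1$ shows that $\varphi=0$. Taking $z=x_i$ then gives $\partial x_i=0$ for all $i$, so $\partial=0$.

The coefficients of $\prod_j(T-\beta_j)$, one of which is $1$, are sections of $\mathcal{O}(B)$. By the first claim they define a generically finite rational map, so $B$ is big.
\end{proof}

\begin{lemma}[Good reduction away from $B$]\label{lem:good}
If $B_E=0$, then $a_r$ is a unit and all the $a_l$, $x_i$ and $\gamma_j$ are integral.
\end{lemma}
\begin{proof}
If all roots of $P-u_1$ are integral, put $t=1$. Otherwise let $t$ be a root of least valuation. Then $P(tz)-u_1=bG(z)$, where $b=a_rt^r$ and $G$ is monic with integral coefficients and $G(0)=0$. Now $bG(1/t)=u_2-u_1$ is a unit. So $v(b)\leq0$, and the inequality is strict if $v(t)<0$.

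Suppose that $v(b)<0$. If $v(t)<0$ then $G(1)=0$, and if $t=1$ then $v(G(1))=-v(b)>0$. In either case the reduction of $G$ vanishes at $0$ and at $1$, and so has a nonzero critical value. Since $G'/r$ is monic with integral coefficients, some critical value of $G$ is a unit. This means that $v(\beta_j-u_1)=v(b)<0$ for some $j$, contrary to $B_E=0$.

Hence $v(b)=0$ and $t=1$, so $P$ has integral coefficients and $a_r$ is a unit. The roots of $P-u_i$ and of $P'$ are then integral.
\end{proof}

Let $I$ be the set of $i$ for which $u_i$ is not one of the $\beta_j$. Then $|I|\geq\ell-r+1$, and $P'(x_i)\neq0$ for $i\in I$. For such $i$ we define
\begin{align*}
\rho_{i,E}=\max_{1\leq l\leq r}\Big(-\frac{\ord_EP^{(l)}(x_i)}l\Big),\qquad G_{i,E}=\ord_EP'(x_i)+\rho_{i,E},
\end{align*}
and let $G_i$ be the $\Q$-divisor $\sum_EG_{i,E}E$. Given $v$, choose $t_i\in\overline F$ with $v(t_i)=\rho_{i,E}$, and set
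\begin{align*}
P_i(z)=P(x_i+t_iz)-u_i.
\end{align*}
This polynomial vanishes at $0$ and has integral coefficients, at least one of which is a unit. The roots of $P_i'$ are $z_{i,j}=(\gamma_j-x_i)/t_i$, and $P_i(z_{i,j})=\beta_j-u_i$.

For $\Q$-divisors, write $D\succeq D'$ if $D-D'$ is $\Q$-linearly equivalent to an effective $\Q$-divisor.

\begin{lemma}[Size of the divisors $G_i$]\label{lem:G}
For $i\in I$ we have $r(r-1)G_i\succeq B$.
\end{lemma}
\begin{proof}
The discriminant of $P_i(z)-T$ with respect to $z$ is
\begin{align*}
\pm r^r(a_rt_i^r)^{r-1}\prod_j(\beta_j-u_i-T),
\end{align*}
and as a polynomial in $T$ it has integral coefficients. Gauss's lemma gives $(r-1)(\ord_Ea_r+r\rho_{i,E})\geq B_E$ for every $E$. Since $\sum_E\rho_{i,E}E$ differs from $G_i$ by a principal divisor, the lemma follows.
\end{proof}

Let $\mathcal{J}$ be the set of $j$ with $\beta_j\notin k$. By Lemma \ref{lem:move} it is nonempty, and for each $j\in\mathcal{J}$ we can fix indices $j_2,\ldots,j_d$ such that
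\begin{align*}
\omega_j:=d\beta_j\wedge d\beta_{j_2}\wedge\cdots\wedge d\beta_{j_d}\neq0.
\end{align*}
Let $\omega_E$ generate the canonical sheaf of $Y$ at the generic point of $E$. For a form $\omega=f\omega_E$ with $f\in\overline F$, we put $v(\omega)=v(f)$.

\begin{lemma}[Vanishing of the forms $\omega_j$]\label{lem:forms}
For every $E$ and every extension $v$ of $\ord_E$,
\begin{align*}
\sum_{j\in\mathcal{J}}v(\omega_j)\geq\sum_{i\in I}G_{i,E}-2|\mathcal{J}|B_E.
\end{align*}
\end{lemma}
\begin{proof}
Gauss's lemma, applied to $P_i'$, gives
\begin{align*}
G_{i,E}=v(P_i'(0))=\sum_j\max(0,v(z_{i,j})).
\end{align*}
Thus $\sum_{i\in I}G_{i,E}=\sum_jg_j$, where $g_j=\sum_{i\in I}\max(0,v(z_{i,j}))$. If $v(z_{i,j})>0$, then
\begin{align}\label{eq:close}
v(\beta_j-u_i)=v(P_i(z_{i,j}))\geq v(z_{i,j})>0.
\end{align}
Nonzero constants are units, so for a given $j$ this can happen for at most one $i\in I$, and only if $j\in\mathcal{J}$. It therefore suffices to prove that $v(\omega_j)\geq g_j-2B_E$ for $j\in\mathcal{J}$.

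Suppose first that $B_E=0$. By Lemma \ref{lem:good}, the forms $da_l$ and $dx_i$ are regular at the generic point of $E$, and $\rho_{i,E}=0$ for all $i\in I$. We have $d\beta_j=\sum_l\gamma_j^l\,da_l$ and $0=du_i=\sum_lx_i^l\,da_l+P'(x_i)\,dx_i$. Subtracting gives
\begin{align*}
d\beta_j=\sum_l(\gamma_j^l-x_i^l)\,da_l+\big(P'(\gamma_j)-P'(x_i)\big)\,dx_i.
\end{align*}
So, for all $i$ and $j$, the form $d\beta_j$ is $\gamma_j-x_i$ times an integral combination of regular forms. Hence $v(\omega_j)\geq\max_{i\in I}v(\gamma_j-x_i)=g_j$.

Now suppose that $B_E\geq1$. For any nonzero $f_1,\ldots,f_d\in\overline F$ we have
\begin{align}\label{eq:logpole}
v\Big(\frac{df_1}{f_1}\wedge\cdots\wedge\frac{df_d}{f_d}\Big)\geq-1.
\end{align}
To see this, pass to the normalization of $Y$ in $F(f_1,\ldots,f_d)$. There $v=e^{-1}\ord_{E'}$ for a prime divisor $E'$ with ramification index $e$ over $E$. Along $E'$ the logarithmic form has at most a simple pole, while $\omega_E$ vanishes to order $e-1$.

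Apply \eqref{eq:logpole} to $\beta_j-b,\beta_{j_2},\ldots,\beta_{j_d}$. Here we take $b=0$ if $g_j=0$, and otherwise $b=u_i$ for the index $i$ in \eqref{eq:close}. We obtain
\begin{align*}
v(\omega_j)\geq v(\beta_j-b)+v(\beta_{j_2})+\cdots+v(\beta_{j_d})-1\geq g_j-B_E-1,
\end{align*}
and this is at least $g_j-2B_E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geom}]
Put $m=|\mathcal{J}|$, so that $1\leq m\leq r-1$. Fix a nonzero rational $d$-form $\omega_0$ on $Y$, and let $f=\prod_{j\in\mathcal{J}}(\omega_j/\omega_0)\in\overline F$. Lemma \ref{lem:forms} says that
\begin{align*}
v(f)+m\ord_E\omega_0\geq\sum_{i\in I}G_{i,E}-2mB_E.
\end{align*}
As this holds for every extension $v$, it also holds for every conjugate of $f$ over $F$. Averaging, we may replace $v(f)$ by $[F(f):F]^{-1}\ord_E\mathrm{N}_{F(f)/F}(f)$. Using Lemma \ref{lem:G}, we conclude that
\begin{align*}
mK_Y\succeq\sum_{i\in I}G_i-2mB\succeq\Big(\frac{2r^3-r+1}{r(r-1)}-2(r-1)\Big)B.
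\end{align*}
The coefficient on the right is positive and $B$ is big, so $K_Y$ is big.
\end{proof}

\section{Proof of Proposition \ref{prop:height}}\label{sec:height}

Let $\mathcal{X}\subset\mathbb{A}^{r+1+\ell}_{\Q}$ be the locally closed set of tuples $(Q,x_1,\ldots,x_\ell)$ in which $Q$ has degree $r$, the values $u_i=Q(x_i)$ are distinct, $x_1=0$, $x_2=1$ and $u_1=1$. We show that every irreducible closed subset $V\subset\mathcal{X}$ has a constant $C_V$ such that
\begin{align}\label{eq:goal}
h(Q)\leq C_V\big(1+h(u_1:\cdots:u_\ell)\big)
\end{align}
on $V(\Q)$. The proposition follows, since $\mathcal{X}$ depends only on $r$ and has finitely many components.

We use induction on $\dim V$, the case of dimension zero being trivial. By the induction hypothesis, it is enough to prove \eqref{eq:goal} outside a proper closed subset of $V$. So we may assume that $V(\Q)$ is Zariski dense, and then $V$ is geometrically irreducible. By resolution of singularities, there is a smooth projective variety $Y$ over $\Q$, birational to $V$, on which the inclusion of $V$ in affine space and the map $(u_1:\cdots:u_\ell)$ extend to morphisms
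\begin{align*}
\phi:Y\to\mathbb{P}^{r+1+\ell},\qquad\pi:Y\to\mathbb{P}^{\ell-1}.
\end{align*}
Let $A$ be an ample divisor on $Y$, with height function $h_A\geq0$, and let $M$ be a divisor with $\mathcal{O}(M)=\pi^*\mathcal{O}(1)$.

We claim that $mK_Y+cM-A$ is linearly equivalent to an effective divisor for some positive integers $m$ and $c$. Let $k_0$ be the function field of $\pi(Y)$, and let $k$ be its algebraic closure. Since $u_1=1$, every $u_i$ lies in $k_0$. The geometric generic fibre of $\pi$ is a disjoint union of smooth irreducible projective varieties over $k$, and $K_Y$ restricts to the canonical class on each of them. Let $Y'$ be one of these varieties. Its function field is $k(x_1,\ldots,x_\ell)$, because the coefficients of $Q$ can be recovered by interpolation. If $\dim Y'\geq1$, then $K_{Y'}$ is big by Proposition \ref{prop:geom}, so $mK_Y-A$ has a nonzero section on $Y'$ for some $m\geq1$. The same is trivially true if $\dim Y'=0$.

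By flat base change, $mK_Y-A$ has a nonzero section on the generic fibre over $k_0$. The coherent sheaf $\pi_*\mathcal{O}(mK_Y-A)$ is therefore nonzero, and its twist by $\mathcal{O}(c)$ has a nonzero global section for large $c$. The projection formula now proves the claim.

Outside the support of this effective divisor, the points $y\in Y(\Q)$ satisfy
\begin{align*}
h_A(y)\leq m\,h_{K_Y}(y)+c\,h(\pi(y))+O_V(1).
\end{align*}
Apply Hypothesis \ref{hyp:V} with $\epsilon=1/(2m)$. Outside a proper closed subset of $Y$ we obtain $h_A(y)\leq2c\,h(\pi(y))+O_V(1)$. On the open set where $Y$ and $V$ are isomorphic we also have $h(Q)\leq h(\phi(y))\ll_V1+h_A(y)$, since $A$ is ample. This gives \eqref{eq:goal} outside a proper closed subset of $V$, which completes the induction. Proposition \ref{prop:height}, and with it Theorem \ref{thm:log}, is proved.

\section{Remaining questions and possible extensions}\label{sec:future}

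\begin{enumerate}
\item We have not proved that the number of solutions is bounded in terms of the degree alone, even given Hypothesis \ref{hyp:V}. By Theorem \ref{thm:log}, the difficulty for $s=1$ lies with polynomials of very large content. For $P(x)=m!\,x(x+1)$, the conjecture asserts that
\begin{align*}
(m+1)(m+2)\cdots(m+k)=x(x+1)
\end{align*}
is solvable for only $O(1)$ values of $k$, uniformly in $m$. Remark \ref{rem:sharp} shows that a proof must use more than the divisibility of each product by the previous ones.

\item It would be of interest to pass the exponent $\frac12$ without Hypothesis \ref{hyp:V}. At distance $L$ from a threshold, Lemma \ref{lem:det} needs more than about $N/L$ solutions to reach a contradiction, so it gives nothing for $L<N^{1/2}$. We also do not know how to remove the term $\log|s|$ from Theorem \ref{thm:main}.

\item Bui, Pratt and Zaharescu also ask about $\operatorname{lcm}(1,\ldots,n)$ and the product of the first $n$ primes \cite[Section 8, (4)]{BPZ}. Under Hypothesis \ref{hyp:V}, Lemma \ref{lem:chain} shows that a polynomial of degree $r$ with at least two distinct roots takes $O_r(\log N)$ distinct values among the first $N$ terms of either sequence. The method of Theorem \ref{thm:main} does not apply to them, as their valuations at small primes grow too slowly.
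\end{enumerate}

\end{document}
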